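\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RV}{{\rm RV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{d}{\to}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{On the limit laws for the number of collisions\\ in an arbitrary $\Lambda$-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X_n$ be the number of collisions in a $\Lambda$-coalescent started from $n$ particles. For an arbitrary finite measure $\Lambda$ on $[0,1]$ we give necessary and sufficient conditions for $X_n$, centered and scaled, to have a non-degenerate limit law, and we identify the law in every case. The limits are normal and spectrally negative stable laws, exponential functionals of subordinators, fractional integrals of inverse stable subordinators, and two families of discrete laws. Convergence forces the total collision rate to vary regularly, except in a class of coalescents with dust whose rate grows more slowly than any power. In that class the criterion is of renewal-theoretic type.
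\end{abstract}

\section{Introduction}

Let $\Lambda\neq0$ be a finite measure on $[0,1]$. In the $\Lambda$-coalescent of Pitman \cite{Pit} and Sagitov \cite{Sag}, any given $k$ out of $m$ existing particles merge into one at rate
\[
\int_{[0,1]}x^{k-2}(1-x)^{m-k}\Lambda(\dd x),\qquad 2\le k\le m .
\]
Let $\Pi_n(t)$ be the number of particles at time $t$ when $\Pi_n(0)=n$, and let $g_n$ be the total rate of leaving state $n$ (so $g_1=0$). Put $\nu(\dd x)=x^{-2}\Lambda(\dd x)$ on $(0,1]$. The coalescent has {\it dust} if $\Lambda\{0\}=0$ and $\int x\,\nu(\dd x)<\infty$. The {\it number of collisions} $X_n$ is the number of jumps of $\Pi_n$. We ask for which $\Lambda$ there are constants $a_n>0$ and $b_n$ such that
\begin{equation}\label{C}
(X_n-b_n)/a_n\ \tod\ Z,\qquad Z\text{ finite and non-degenerate.}
\end{equation}

Gnedin, Iksanov and M\"ohle \cite[Theorem 3.1]{GIMo} answered this question for finite measures $\nu$ on $(0,1)$ that satisfy a non-lattice condition and $\int|\log x|\,\nu(\dd x)<\infty$. For other measures a number of sufficient conditions are known; see the survey \cite{Survey} and also \cite{Spectrum}.

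For coalescents with dust, Haas and Miermont \cite{HM} and Gnedin, Iksanov and Marynych \cite{GIMa} obtained an exponential functional of a subordinator in the limit when $g_n$ varies regularly with index in $(0,1)$. The paper \cite{GIMa} also treats finite $\nu$ without the logarithmic moment, and some slowly varying rates, including the beta$(2,b)$ case of \cite{IMM}. It leaves out the index $1$ and points out that no general criterion is available.

For coalescents without dust, Gnedin and Yakubovich \cite{GY} proved a stable limit when $\Lambda[0,x]=Ax^a+O(x^{a+\varsigma})$, with $0<a<1$ and $\varsigma$ large enough; see also \cite{DDS}. A $1$-stable limit is known for the Bolthausen--Sznitman coalescent \cite{DIMR} and for the beta$(1,b)$-coalescents \cite{Beta}.

Our main result, Theorem \ref{main}, settles the question for every $\Lambda$. Atoms at $0$ and $1$ are allowed, and no regularity, moment or lattice assumption is made. One consequence is easy to state: {\it if $n^\eps\le g_n\le n^{2-\eps}$ for some $\eps>0$ and all large $n$, then \eqref{C} holds if and only if $g_n$ varies regularly.} The sufficiency half of the theorem extends the limit theorems listed above. Most of the work goes into necessity.

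We use several earlier ideas. The coupling with a subordinator comes from \cite{GIMo,GIMa}. The approximation of a block count by an additive functional of a subordinator was developed for regenerative compositions in \cite{BG,GI}. Fractional integrals of inverse stable subordinators appear as limits of renewal shot noise in \cite{Iks}. The leading term of the centering in Lemma \ref{lin} is the one suggested by the laws of large numbers in \cite{DK}, and the regular sequences of Section \ref{nodust} are a variant of P\'olya peaks. The last step of Proposition \ref{Urv} is an argument of Darling and Kac \cite{DaK}.

We write $\RV_\alpha$ for regular variation at infinity with index $\alpha$, and use Karamata's theorems, the monotone density theorem and Potter's bounds \cite{BGT} freely. The letters $c,C$ denote positive constants that may change from line to line. Auxiliary symbols are local to the proof or subsection in which they are introduced.

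\section{Rates, a coupling and a test for convergence}

For a function $f$ on $(0,\infty)$ put
\[
\cD f(z)=zf'(z)-f(z),\qquad \hat f(z)=2f(z)-zf'(z).
\]
The first operation annihilates $z$, the second annihilates $z^2$. Let $\phi(z)=\int_0^zte^{-t}\dd t$, so that $\hat\phi(z)=\int_0^zt^2e^{-t}\dd t$. Both $\phi(z)/z^2$ and $\hat\phi(z)/z^3$ decrease.

Let $D_n$ be the size of the first jump of $\Pi_n$. If $N$ is binomial$(n,x)$ and $f(0)=0$, then
\begin{equation}\label{bin}
g_n\E f(D_n)=\tbinom n2\Lambda\{0\}f(1)+\int\E f((N-1)_+)\,\nu(\dd x).
\end{equation}
For $n\ge2$ put
\[
\psi_n=g_n\E D_n,\quad \mu_n=\psi_n/n,\quad p_n=g_n/\psi_n,\quad w_n=np_n,\quad u_n=\sum_{j=2}^n\PP(D_j\ge2).
\]
By \eqref{bin}, $\mu_n-\mu_{n-1}=g_n/(n(n-1))$, the sequence $g_n$ is non-decreasing, and $g_n/\binom n2$ and $\psi_n/\binom n2$ are non-increasing. Hence $g_n,\psi_n,p_n,w_n$ change by factors $1+O(1/n)$ when $n$ increases by one. Moreover $g_n\sim g(n)$ and $\psi_n\sim\psi(n)$, where
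\[
\psi(z)=\int_{[0,1]}\frac{e^{-zx}-1+zx}{x^2}\Lambda(\dd x),\qquad g(z)=\cD\psi(z)=\int_{[0,1]}\frac{\phi(zx)}{x^2}\Lambda(\dd x).
\]
Let $\mu(z)=\psi(z)/z=\int_0^zg(v)v^{-2}\dd v$. The functions $g(z)/z^2$ and $\mu(z)/z$ are bounded and non-increasing. There is dust if and only if $\mu(\infty)<\infty$.

While in $(k,2k]$, the process $\Pi_n$ decreases at mean rate at least $ck\mu(k)$. Therefore
\begin{equation}\label{green}
\text{the expected time spent by $\Pi_n$ in $(k,2k]$ is at most $C/\mu(k)$},\qquad k\ge1.
\end{equation}

\begin{lemma}\label{mono}
Let $m_n=\E X_n$. The $X_n$ can be coupled so that $X_n-X_{n-1}\in\{0,1\}$. Furthermore,
\[
m_n-m_{n-1}\le 2m_n/n,\quad \E X_n^k\le k!\,m_n^k,\quad m_n\le C\sum_{j\le n}g_j/j,\quad m_n-m_{\lfloor n/3\rfloor}\le Cg_n .
\]
\end{lemma}
\begin{proof}
Removing leaf $n$ from the coalescent tree gives the tree for $n-1$ particles. An internal node is lost exactly when the parent of this leaf has two children. At most $2X_n$ leaves have this property, so exchangeability gives the first inequality. The second follows by induction from $X^k\le k\sum_{0\le i<X}(X-i)^{k-1}$, the Markov property and monotonicity. The last two follow from \eqref{green}.
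\end{proof}

Let $V$ take values in $[-\infty,\infty)$, with $K(\lambda)=\log\E e^{\lambda V}$ finite for all $\lambda>0$. We call $\cE=\cD K$ the {\it entropy function} of $V$. It is the relative entropy of the exponentially tilted law. It is non-decreasing, it determines the law of $V$ up to a shift, and $\PP(V>-\infty)=e^{-\cE(0+)}$. We have $\cE(1)=0$ if and only if $V$ is constant, and $\cE'>0$ if $V$ is finite and non-degenerate. The entropy function of $aV$ is $\cE(a\,\cdot)$.

\begin{lemma}\label{test}
Let $V_n$ be real random variables. For each $\lambda>0$ let $(M_{n,k}(\lambda))_{k\ge0}$ be a positive martingale, in a filtration not depending on $\lambda$, which starts at $1$ and is a.s.\ eventually constant. Suppose that for every $\lambda$:
\begin{itemize}
\item[\rm(a)] $\log M_{n,\infty}(\lambda)=\lambda V_n-K_n(\lambda)+o_P(1)$, where $K_n$ is smooth and non-random, and $\cD K_n\to\cE$ pointwise and locally boundedly;
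\item[\rm(b)] $M_{n,k}(\lambda)^2\le C_{n,k}M_{n,k}(2\lambda)$, where $C_{n,k}$ is predictable and $\PP(\sup_kC_{n,k}>C)\to0$ for some $C=C(\lambda)\ge1$.
\end{itemize}
Then $V_n-K_n(1)$ converges in law in $[-\infty,\infty)$, and the limit has entropy function $\cE$. The same conclusion holds if $K_n(\lambda)=\log\E e^{\lambda V_n}$ and $\cD K_n\to\cE$.
\end{lemma}
\begin{proof}
We have $K_n(\lambda)-\lambda K_n(1)\to K(\lambda):=\lambda\int_1^\lambda\cE(v)v^{-2}\dd v$. Stop the martingale just before $C_{n,k}$ exceeds $C$. The stopped value has mean $1$ and second moment at most $C$, and it equals $M_{n,\infty}(\lambda)$ with probability tending to $1$. So every subsequential limit $V$ of $V_n-K_n(1)$ in $[-\infty,\infty]$ satisfies $\E e^{\lambda V}=e^{K(\lambda)}$ for all $\lambda>0$. This determines its law. The last assertion follows in the same way.
\end{proof}

\begin{lemma}\label{types}
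Assume \eqref{C} and fix $\delta$ with $0<\delta<1-\max_z\PP(Z=z)$. Suppose that along some sequence $(X_n-b_n')/a_n'$ converges in law in $[-\infty,\infty)$ to $V$, whose entropy function satisfies $0<\cE(1)\le\delta$. Then $V$ is finite and of the same type as $Z$.
\end{lemma}
\begin{proof}
The probability $\PP(V>-\infty)\ge1-\delta$ exceeds every atom of $Z$, so $a_n'/a_n$ stays away from $0$. Hence $(X_n-b_n)/a_n'$ is tight and $V$ is finite. Now apply the convergence of types theorem.
\end{proof}

\section{Number of collisions}

For $1\le\alpha\le2$ let $\cS_\alpha$ have the spectrally negative stable law given by $\log\E e^{\lambda\cS_\alpha}=\lambda^\alpha/(\alpha-1)$ if $\alpha>1$, and by $\log\E e^{\lambda\cS_1}=\lambda\log\lambda$. Its entropy function is $\lambda^\alpha$, and $\cS_2$ is normal with variance $2$.

If there is dust, let $(S_t)$ be the subordinator with Laplace exponent $\Phi(z)=\int(1-(1-x)^z)\nu(\dd x)$. It jumps to $\infty$ at rate $\nu\{1\}$; call this time $\zeta\le\infty$.

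If there is dust and $\nu\{1\}=0$, define a positive variable $\xi$ as follows. For infinite $\nu$ let $\xi=S_1$. For finite $\nu$ rescale time so that $\nu$ is a probability measure, and let $1-e^{-\xi}$ have law $\nu$. Let $(R_k)_{k\ge0}$ be a random walk with $R_0=0$ and step $\xi$, and put
\[
\bar F(x)=\PP(\xi>x),\quad L(x)=\int_0^{x\vee1}\bar F(s)\dd s,\quad T(x)=\#\{k\ge0:R_k\le x\},\quad U(x)=\E T(x).
\]
Let $h$ vanish on $(-\infty,0]$ and interpolate linearly between the values $h(\log n)=g_n$. Define
\[
A(y)=\sum_{k\ge0}h(y-R_k),\qquad m(y)=\E A(y)=\int h(y-s)U(\dd s).
\]
We say that the coalescent is {\it slow} if it has dust, $\nu\{1\}=0$ and $m(y)/h(y)\to\infty$. Finally, with $\Psi(z)=-\log\E e^{-z\xi}$ and $\rho=\cD(\Psi^{-1})$, put
\[
J_y(\theta)=\int_0^y\rho(\theta h(u))\dd u,\qquad
J_y^*(\theta)=\int_0^y\E\,\phi\Big(\theta\int_s^{s+\xi}\frac{h(y-v)}{L(v)}\dd v\Big)\frac{\dd s}{L(s)} .
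\]

\begin{thm}\label{main}
For a finite measure $\Lambda\ne0$ on $[0,1]$, relation \eqref{C} holds for some $a_n,b_n$ if and only if $\Lambda$ is not a point mass and one of the conditions {\rm(1)--(10)} is satisfied. The limit and the scaling are stated with each condition.

\smallskip\noindent{\rm Coalescents without dust.}
\begin{enumerate}
\item[\rm(1)] $g\in\RV_\alpha$ with $1\le\alpha<2$. The limit is $\cS_\alpha$, with $a_n=w_n/g^{-1}(\mu_n)$.
\item[\rm(2)] $g\in\RV_2$, and for some $a_n\to\infty$ and all $\eps>0$
\[
\sum_{j=2}^n\E\min\big(1,(D_j-1)^2/a_n^2\big)\to2,\qquad\sum_{j=2}^n\PP(D_j>\eps a_n)\to0 .
\]
The limit is $\cS_2$.
\item[\rm(3)] $\Lambda\{0\}>0$, $u_n\to\infty$ and $(u_n)\in\RV_{\alpha-1}$ with $1\le\alpha<2$. The limit is $\cS_\alpha$, with $(2-\alpha)a_n\sim2u_{\lfloor n/a_n\rfloor}$.
\item[\rm(4)] $\Lambda\{0\}>0$ and $\int x\,\nu(\dd x)<\infty$. Then $n-X_n$ converges in law.
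\end{enumerate}
{\rm Coalescents with dust that are not slow.}
\begin{enumerate}
\item[\rm(5)] $\nu$ is finite and $\nu\{1\}>0$. Then $X_n$ converges to the geometric law with parameter $\nu\{1\}/\nu(0,1]$.
\item[\rm(6)] $\nu$ is infinite and $g\in\RV_\gamma$ with $0\le\gamma\le1$, where $\gamma>0$ or $\nu\{1\}>0$. Then $X_n/g_n\tod\int_0^\zeta e^{-\gamma S_t}\dd t$.
\end{enumerate}
{\rm Slow coalescents. In the conditions $y\to\infty$, and in the scaling constants $y=\log n$.}
\begin{enumerate}
\item[\rm(7)] $\E\xi<\infty$, $\xi$ is in the domain of attraction of a stable law of index $\alpha\in[1,2]$, and
\[
\int_0^y\E\min\big(1,\xi^2h(u)^2/h(y)^2\big)\dd u\to\infty .
\]
The limit is $\cS_\alpha$, with $J_y(1/a_n)=1$.
\item[\rm(8)] $\E\xi=\infty$, $\bar F\in\RV_{-1}$, and there is a function $a(y)$ with $h(y)/a(y)\to0$ and $J_y^*(\lambda/a(y))\to\lambda$ for all $\lambda>0$. The limit is $\cS_1$, with $a_n=a(y)$.
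\item[\rm(9)] $\bar F\in\RV_{-\alpha}$ with $0<\alpha<1$, and one of the following holds:
\begin{itemize}
\item $h\in\RV_\beta$ with $\beta\ge0$; put $x(y)=y$ and $f(t)=(1-t)^\beta1_{\{t<1\}}$;
\item $h(y-tx(y))/h(y)\to f(t):=e^{-t}$ for all real $t$ and some positive function $x(y)$.
\end{itemize}
Then $\bar F(x(y))X_n/g_n\tod\int_0^\infty f(\sigma_t)\dd t$, where $\sigma$ is the stable subordinator with L\'evy tail $s^{-\alpha}$.
\item[\rm(10)] $\bar F\in\RV_0$ and $\sup_sh(y-s)U(s)\sim m(y)$. Then $X_n/m(y)$ converges to the standard exponential law.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} We do not list centering constants in the stable cases. One can always choose $b_n$ so that $(X_n-b_n)/a_n$ has the same median as $\cS_\alpha$. For $0<\alpha<2$, Karamata's theorems show that $g\in\RV_\alpha$ is equivalent to regular variation of $\nu[x,1]$ at $0$ with index $-\alpha$.

\begin{example}
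Let $\nu$ be any probability measure on $(0,1)$ other than a point mass. Then $h\uparrow1$, the coalescent is slow, and the conditions on $h$ in (7), (9) and (10) hold. The condition in (8) holds as well. Indeed, choose $a$ with $\bar F(aL(y))\sim L(y)/y$ and note that $\E\phi(z\xi)\sim\bar F(1/z)$ as $z\to0$. The inner integral in $J^*_y$ is at most $\xi/L(s)$. It is asymptotic to $\xi/L(y)$ when $\eps y\le s\le(1-2\eps)y$ and $\xi\le\eps y$, and the event $\xi>\eps y$ contributes $o(1)$.

So \eqref{C} holds if and only if $\xi$ is in a stable domain of attraction or $\bar F\in\RV_0$. This is the criterion of \cite{GIMo}, freed from its lattice and moment assumptions.
\end{example}

\begin{example}
(a) For $\Lambda(\dd x)=\log^r(e/x)\dd x$ we have $g\in\RV_1$. The limit is $\int_0^\infty e^{-S_t}\dd t$ if $r<-1$, and $\cS_1$ if $r\ge-1$.

(b) Let $\Lambda=\delta_0+{\rm beta}(a,b)$. For $a<1$ the limit is $\cS_{2-a}$ with $a_n\asymp n^{(1-a)/(2-a)}$. For $a=1$ it is $\cS_1$ with $a_n\asymp\log n$. For $a>1$ the variable $n-X_n$ converges.

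(c) For $\Lambda=\sum_{k\ge1}2^{-ka}\delta_{2^{-k}}$ with $0<a<2$ there is no limit law, since $g_n\asymp n^{2-a}$ does not vary regularly.

(d) Suppose there is dust, $\int\log^2(1-x)\,\nu(\dd x)<\infty$, and $\Lambda$ is not a point mass. Then $X_n$ is asymptotically normal if and only if $g_n^2=o(\sum_{j\le n}g_j^2/j)$.
\end{example}

The rest of the paper proves Theorem \ref{main}. Point masses at $0$ and at $1$ give $X_n=n-1$ and $X_n=1$, and are excluded from now on.

\section{Coalescents without dust}\label{nodust}

\subsection{Regular variation of the collision rate}

Put $\kappa=3/4$ if $p_n\to0$, in which case $\mu\in\RV_0$. Put $\kappa=1$ otherwise. Let
\[
I(s)=\int_0^sg(v)v^{-1-\kappa}\dd v,\qquad G(s)=s^\kappa I(s),\qquad q(s)=\frac{g(s)}{G(s)}=\frac{sI'(s)}{I(s)}\le2-\kappa .
\]
Then $I(\infty)=\infty$ and $\limsup q>0$. For $\kappa=1$ the latter holds because $q(n)\sim p_n$. For $\kappa=3/4$ it holds because $I\in\RV_0$ would give $\mu(\infty)<\infty$.

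Call a sequence of integers $n\to\infty$ {\it regular} if, for some constant $C_0$,
\begin{equation}\label{reg}
w_j\le C_0w_n\sqrt{j/n},\qquad2\le j\le n .
\end{equation}
If $n$ is regular, then so is $\lfloor ne^u\rfloor$ for every fixed $u$.

\begin{lemma}\label{peaks}
There is $C_0$ such that, for every large $M$, some $n$ with $M\le\mu_n\le2M$ satisfies \eqref{reg}.
\end{lemma}
\begin{proof}
Let $[n_0,n_1]$ be the range of $j$ with $M\le\mu_j\le2M$. Let $n$ maximize $w_j/\sqrt j=p_j\sqrt j$ in this range, and let $Q$ be the maximum. Since $\mu_{j-1}/\mu_j=1-p_j/(j-1)$, we get $c\le\sum_{n_0<j\le n_1}p_j/j\le2Q/\sqrt{n_0}$. So $p_j\sqrt j\le\sqrt{n_0}\le CQ$ for $j<n_0$ as well.
\end{proof}

\begin{lemma}\label{lin}
Let $n$ be regular and let $s\to\infty$ with $G(s)\asymp\mu_n$. Put $a=w_n/s$ and
\[
E_n(\lambda)=\sum_{j=2}^n\frac{g(\lambda w_j/a)}{\psi_j},\qquad v_n=\sum_{j=2}^n\frac{p_j(1+p_j)}{2a^2}.
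\]
Then $v_n=O(s^2/w_n)$ and $s^2=O(w_n)$. For $0<\eps\le1$, the terms with $j\le\eps n$ contribute at most $C\lambda^\kappa I(C\lambda\sqrt\eps\,s)/I(s)$ to $E_n(\lambda)$. In particular, $E_n(\lambda)\le C\max(\lambda^\kappa,\lambda^2)$.

If $E_n\to E$ and $v_n\to v$, then $X_n/a$, suitably centered, converges to a finite variable with entropy function $E(\lambda)-v\lambda^2$.
\end{lemma}
\begin{proof}
{\it Bounds.} Let $z_j=\min(j,C_0w_n\sqrt{j/n})/a$. Then $w_j/a\le z_j\le C_0s\sqrt{j/n}$, and $z_j/\sqrt j$ is non-decreasing. We claim that
\begin{equation}\label{env}
\mu_j\ge c\,(1+I(s)z_j^\kappa),\qquad s^2\le Cw_n .
\end{equation}
For $\kappa=3/4$ this follows from $\mu_j\ge c\mu_n(j/n)^{3/8}$, $s=n^{o(1)}$ and $w_n\ge c\sqrt n$. Let $\kappa=1$. By \eqref{reg}, $\sum_{w_n<j\le n}p_j/j\le C\sqrt{p_n}$, so $\mu_n\le C\mu(w_n)$. Thus $\mu_j\ge c\mu_n\min(1,j/w_n)\ge cI(s)z_j$. Also $s\mu(s)\le C\mu(w_n)\le C\mu(s)\max(1,w_n/s)$. This proves \eqref{env}.

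The sum of $1/j$ over the $j$ with $z_j\in(z,2z]$ is bounded. Hence, for non-decreasing $f\ge0$ and $i=1,2$,
\begin{equation}\label{sum}
\sum_{2\le j\le\eps n}\frac{f(z_j)}{j\mu_j^i}\le C\int_0^{C\sqrt\eps s}\frac{f(z)}{(1+I(s)z^\kappa)^i}\frac{\dd z}z .
\end{equation}
This gives the bounds on $E_n$. The bound on $v_n$ follows from $\sum_{j\le n}p_j\le Cw_n$. We also note that, for both values of $\kappa$,
\begin{equation}\label{dz}
d(z):=\frac{\mu(z)}{1+I(s)z^\kappa}\le C\min\big(z,\,1/I(s),\,z^{-2/3}\big),\qquad z\le Cs .
\end{equation}

{\it An approximate solution of the recursion.} Fix $\lambda$, put $\theta=\lambda/a=O(1/s)$, and define
\[
\beta_j=\theta p_j+\frac{\psi(\theta w_j)}{\psi_j}-\frac{\theta^2}2p_j(1+p_j),\qquad B_\lambda(j)=\sum_{i=2}^j\beta_i .
\]
Then $\beta_j=\theta p_j(1+O(\mu(z_j)/\mu_j+\theta))$, so $\beta_j\sim\theta p_j$ uniformly by \eqref{dz}. Also $|\beta_j-\beta_{j-1}|\le C\beta_j/j$ and $B_\lambda(j)\le Cz_j$.

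With $t=1-e^{-\beta}$, formula \eqref{bin} gives
\[
g_j\E(1-e^{-\beta D_j})=(e^\beta-1)\psi_j-e^\beta\int\frac{(1-tx)^j-1+jtx}{x^2}\Lambda(\dd x).
\]
The integral equals $\psi(jt)(1+O(1/j))$, because $0\le e^{-ju}-(1-u)^j\le ju^2e^{-ju}$ on $[0,1]$. Take $\beta=\beta_j$ and expand $e^\beta-1$ to second order. Uniformly in $j$, we obtain
\[
g_j|\E e^{-\beta_jD_j}-e^{-\theta}|\le C\psi(z_j)\Big(\frac{\mu(z_j)}{\mu_j}+\theta+\frac1j\Big)+o(\theta^2g_j).
\]

Next we replace $\beta_jD_j$ by $\Delta_j=B_\lambda(j)-B_\lambda(j-D_j)$. On $\{D_j\le j/2\}$,
\[
|e^{-\Delta_j}-e^{-\beta_jD_j}|\le C\beta_jD_j^2j^{-1}e^{-c\beta_jD_j}\le C\min(1,\beta_j^2D_j^2)/(j\beta_j),
\]
and $g_j\E\min(1,\beta_j^2D_j^2)\le Cg(j\beta_j)$ by \eqref{bin}. On $\{D_j>j/2\}$ the difference is at most $C\min(1,z_j)$, and $g_j\PP(D_j>j/2)\le C$. For every $\eta>0$ we have $g(z)/z\le\eta g(z)+C_\eta\min(1,z)$. Altogether,
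\[
g_j|\E e^{-\Delta_j}-e^{-\theta}|\le r_j:=C\psi(z_j)\Big(\frac{\mu(z_j)}{\mu_j}+\theta+\frac1j\Big)+o(\theta^2g_j)+\eta g(z_j)+C_\eta\min(1,z_j).
\]
By \eqref{sum} and $z_j\le j/a$,
\[
\sum_{j\le n}\frac{r_j}{\psi_j}\le C\int_0^{Cs}\Big(d(z)^2+\theta d(z)+\theta\frac{d(z)}z\Big)\dd z+o(v_n)+C\eta+C_\eta\int_0^\infty\frac{\min(1,z)}{1+I(s)z^\kappa}\frac{\dd z}z .
\]
By \eqref{dz} and dominated convergence, the right side is $C\eta+o(1)$.

{\it The martingale.} Let $(N_k)$ be the jump chain of $\Pi_n$, and let $e_j=\theta+\log\E e^{-\Delta_j}$. The $r_j$ vary by bounded factors over dyadic ranges. So \eqref{green} and the last display give $\sum_{k<X_n}|e_{N_k}|\to0$ in probability. Apply Lemma \ref{test} to
\[
M_k(\lambda)=\exp\Big(\theta k+B_\lambda(N_k)-B_\lambda(n)-\sum_{i<k}e_{N_i}\Big),
\]
stopped at $k=X_n$. Condition (a) holds with $K_n(\lambda)=B_\lambda(n)$, for which $\cD K_n(\lambda)=E_n(\lambda)-v_n\lambda^2$. Condition (b) holds because $0\le\psi(2z)-2\psi(z)\le g(2z)$, which makes $B_{2\lambda}-2B_\lambda$ uniformly bounded. The limit is finite since $E(0+)=0$.
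\end{proof}

\begin{proof}[Sufficiency of \rm(1)]
Here $\kappa<\alpha$, $(w_n)\in\RV_1$ and $G\asymp g$. So Lemma \ref{lin} applies to the full sequence, with $g(s)=\mu_n$. Since $s=n^{1-1/\alpha+o(1)}$, we have $v_n\to0$. The terms of $E_n(\lambda)$ with $j>\eps n$ sum to $\int_\eps^1(\lambda t)^\alpha t^{-\alpha}\dd t+o(1)$. The other terms are negligible as $\eps\to0$, because $I\in\RV_{\alpha-\kappa}$. Thus $E_n(\lambda)\to\lambda^\alpha$.
\end{proof}

\begin{prop}\label{rv}
If there is no dust and \eqref{C} holds, then $g\in\RV_\alpha$ for some $\alpha\in[1,2]$.
\end{prop}
\begin{proof}
Every sequence $s\to\infty$ has a subsequence along which $g(\lambda s)/G(s)$ converges, together with its derivatives, to some $g_*(\lambda)$. Each such limit satisfies $\int_0^1g_*(v)v^{-1-\kappa}\dd v\le1$ and has the form $c_*\lambda^2+\int_{(0,\infty)}\phi(\lambda x)\nu_*(\dd x)$ with $c_*\ge0$. Hence $\hat g_*$ either vanishes identically, or is positive with positive derivative. Also
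\begin{equation}\label{unhat}
g_*(\lambda)=c_*\lambda^2+\lambda^2\int_\lambda^\infty\hat g_*(v)v^{-3}\dd v .
\end{equation}
If $\hat g_*\equiv0$ for all limits, go directly to Step 4. Otherwise fix any sequence $s$ with $\hat g_*\not\equiv0$.

{\it Step 1.} We show that $Z$ has an entropy function $\cE$, and that $k(\lambda):=\lambda\hat\cE'(\lambda)$ is positive. We also show that if $n$ is regular and $\mu_n/G(s)\to t\in(0,\infty)$, then along a subsequence
\begin{equation}\label{profile}
sa_n/w_n\to r\in(0,\infty),\qquad\hat g_*=c\,k(r\,\cdot),\qquad\text{where $c\le2t$ unless $k$ is a power function.}
\end{equation}
Such sequences $n$ exist, with $t$ in any prescribed interval $[t_0,2t_0]$, by Lemma \ref{peaks}.

Put $n(u)=\lfloor ne^u\rfloor$ and $a=w_n/s$. Along a subsequence, $w_{n(u)}/w_n\to\omega(u)$ and $\mu_{n(u)}/G(s)\to t(u)$, where $\omega$ and $t(\cdot)$ are positive and continuous. Apply Lemma \ref{lin} to $n(u)$ with this same $a$. We may assume that $E_{n(u)}\to E^u$, where
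\[
E^u(\lambda)-E^0(\lambda)=\int_0^ug_*(\lambda\omega(v))\frac{\dd v}{t(v)} .
\]
Each $\hat E^u$ is non-negative and non-decreasing. Comparison with $\hat E^{u-1}$ shows that it is in fact positive, with positive derivative. So the subsequential limit laws given by the lemma are non-degenerate. By convergence of types, $\hat E^u(\lambda)=\hat\cE(\lambda a(u))$, where $a(u)=\lim a_{n(u)}/a\in(0,\infty)$. Thus $k>0$, the function $a(u)$ is continuously differentiable, and
\[
\hat g_*(\lambda)=t(u)\frac{a'(u)}{a(u)}\,k\Big(\lambda\frac{a(u)}{\omega(u)}\Big).
\]
Suppose $k$ is not a power function. Then the closed multiplicative group $\mathcal G=\{r:k(r\,\cdot)/k\text{ is constant}\}$ is discrete, so $a(u)/\omega(u)$ is constant. Since $w_j=g_j/\mu_j$, the function $\omega(u)e^{-2u}$ is non-increasing. Hence $a'/a\le2$, which proves \eqref{profile}.

{\it Step 2: every sequence is regular.} The group $\mathcal G$ is not trivial. Otherwise $r$ and $c$ in \eqref{profile} would be determined by $\hat g_*$, whereas $t$ can be arbitrarily small. So $k(r_0\lambda)=r_0^\alpha k(\lambda)$ for some $r_0>1$ and some real $\alpha$. By \eqref{unhat} and the integrability of $g_*(v)v^{-1-\kappa}$ at $0$, we have $\kappa<\alpha<2$. By \eqref{unhat} and \eqref{profile}, {\it every} limit satisfies $g_*(r_0)\ge r_0^\alpha g_*(1)$. Since $I(r_0s)/I(s)\le1+Cq(s)$, this gives
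\[
q(r_0s)\ge\frac{r_0^{\alpha-\kappa}q(s)}{1+Cq(s)}-o(1),\qquad s\to\infty .
\]
For small $\eps$ and large $s$, therefore, $q(s)\ge\eps$ implies $q(r_0s)\ge\eps$. As $\limsup q>0$, we conclude that $\liminf q>0$. If $\kappa=1$, this means $w_j\asymp j$. If $\kappa=3/4$, it gives $g_j\le Cg_n(j/n)^{3/4}$ for $j\le n$, while $\mu\in\RV_0$. In both cases \eqref{reg} holds for all $n$.

{\it Step 3: $k$ is a power function.} Suppose not. Pass to a subsequence along which \eqref{profile} holds with $t=1$, with constants $r_1,c_1$. Fix $t<\min(1,c_1/2)$ and consider all $n$ with $t\le\mu_n/G(s)\le1$. By Steps 1 and 2, all limit points of $sa_n/w_n$ lie in a compact part of the discrete set $r_1\mathcal G$. In this range $a_n\asymp w_n/s\to\infty$, so $a_{n+1}/a_n\to1$ by Lemma \ref{mono}. Hence $sa_n/w_n\to r_1$ throughout the range. At its lower end, \eqref{profile} yields $c_1\le2t$, a contradiction.

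{\it Step 4.} By \eqref{unhat}, every subsequential limit of $I(\lambda s)/I(s)$ now has the form $c_0+c_1\lambda^{\alpha-\kappa}+c_2\lambda^{2-\kappa}$, with $c_i\ge0$ and a fixed $\alpha$. The corresponding limit of $q(\lambda s)$ either has a strictly positive derivative, or is identically $0$, $\alpha-\kappa$ or $2-\kappa$. If $q$ did not converge, there would be a level $l$, different from these three numbers, and a sequence $s\to\infty$ with $q(s)=l$ and $q'(s)\le0$. This is impossible.

So $q$ has a positive limit, and $I$ and $g=qG$ vary regularly. The index of $g$ is at most $2$, and it is at least $1$ because $\mu(\infty)=\infty$.
\end{proof}

\subsection{Index two}

Assume $g(z)=z^2\ell(z)$ with $\ell\in\RV_0$. Then $\ell$ is non-increasing, $\ell(\infty)=\Lambda\{0\}/2$ and $p_n\to1$. Put
\[
\eps_j=\E(D_j-1)=1/p_j-1\to0,\qquad Q_n(\theta)=\sum_{j=2}^n\E\phi(\theta(D_j-1)).
\]

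\begin{lemma}\label{two}
Let $K_n(\theta)=\log\E e^{\theta X_n}$. As $\theta\downarrow0$, we have $\cD K_n(\theta)=(1+o(1))Q_n(\theta)+o(1)$ uniformly in $n$.
\end{lemma}
\begin{proof}
Put $\beta_j=K_j-K_{j-1}$, which lies in $[0,\theta]$ by Lemma \ref{mono}. Put $W_j=K_{j-1}-K_{j-D_j}\le\theta(D_j-1)$. Conditioning on the first jump gives $\beta_j=\theta+\log\E e^{-W_j}\ge\theta(1-\eps_j)$. So $W_j=(1+o(1))\theta(D_j-1)$ as $j\to\infty$, uniformly in $\theta$ and $D_j$.

Tilting the jump chain by $e^{\theta X_n}$ produces a Markov chain whose step from $j$ has density $e^{-W_j}/\E e^{-W_j}$ with respect to the original step. For small $\theta$ this density is at most $2$. By the chain rule for relative entropy,
\[
\cD K_n(\theta)=\sum_{j=2}^n\tilde\PP(j\text{ is visited})\,\eta_j,\qquad\eta_j=-\frac{\E W_je^{-W_j}}{\E e^{-W_j}}-\log\E e^{-W_j},
\]
where $\tilde\PP$ is the tilted law. We have $\eta_j=\E\phi(W_j)+O((\E\min(1,W_j))^2)$. By Cauchy--Schwarz the error is $O(\eps_j\E\phi(W_j))$.

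The $\tilde\PP$-probability of missing $j$ is at most $2\sum_{i>j}\PP(D_i>i-j)$. Since $g_i\PP(D_i>d)$ is non-decreasing in $i$, the terms with $i\le2j$ sum to at most $C\eps_{2j}$. The others sum to at most $C\sum_{i>2j}1/g_i$. So this probability tends to $0$ as $j\to\infty$, uniformly. Finally, each fixed $j$ contributes $o(1)$ to both sides as $\theta\to0$.
\end{proof}

By \eqref{bin}, $u_\infty\asymp\int\sum_{j\ge3}g_j^{-1}\min(1,j^3x^3)\,\nu(\dd x)$. As $g_j\le Cj^2$, finiteness of $u_\infty$ implies $\int x\,\nu(\dd x)<\infty$, and then $\Lambda\{0\}>0$ because there is no dust. The converse is clear, so $u_\infty<\infty$ is equivalent to (4). In that case $n-1-X_n$ is non-decreasing in $n$, and it is stochastically bounded by the a.s.\ finite sum of independent variables $\sum_j(D_j-1)$. Its limit vanishes with probability $\prod_j\PP(D_j=1)\in(0,1)$. This settles (4).

Assume from now on that $u_n\to\infty$. Put $\Theta(z)=\int_0^z\hat g(v)v^{-2}\dd v$, where $\hat g(z)=\int\hat\phi(zx)\nu(\dd x)=-z^3\ell'(z)$. Since $g_j\PP(D_j\ge2)\sim\hat g(j)/2$, we have
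\begin{equation}\label{un}
u_n\sim\Theta(n)/\Lambda\{0\}\qquad\text{if }\Lambda\{0\}>0 .
\end{equation}
For $N$ binomial$(j,x)$, the ratio $\E\hat\phi(\theta(N-2)_+)/\hat\phi(\theta jx)$ is bounded, and it tends to $1$ uniformly as $jx\to\infty$. For bounded $jx$ and $j\ge3$, its numerator and denominator are $O(\theta^3\PP(N\ge3))$. Hence, if $a\to\infty$ and $u_n=O(a^2)$, then
\begin{equation}\label{Qhat}
\hat Q_n(\lambda/a)=(1+o(1))\sum_{j=2}^n\frac{\hat g(\lambda j/a)}{g_j}+o(1)=(1+o(1))\frac\lambda a\int_0^{\lambda n/a}\frac{\dd\Theta(z)}{\ell(az)}+o(1).
\end{equation}

\begin{proof}[Sufficiency of {\rm(2)} and \rm(3)]
Condition (2) gives $Q_n(\lambda/a_n)\to\lambda^2$. Under (3), Potter's bound gives $u_n=o(a_n^2)$. By \eqref{un} and \eqref{Qhat}, $\hat Q_n(\lambda/a_n)\to(2-\alpha)\lambda^\alpha$. Also $\hat Q_n(\theta)\le C\theta\,\Theta(\theta n)$ for $\theta\le1$, and $Q_n(1)\le u_n$. Dominated convergence in the identity
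\[
Q_n(\theta)=\theta^2Q_n(1)+\int_1^{1/\theta}\hat Q_n(t\theta)t^{-3}\dd t
\]
gives $Q_n(\lambda/a_n)\to\lambda^\alpha$. In both cases apply Lemmas \ref{two} and \ref{test}.
\end{proof}

\begin{proof}[Necessity of {\rm(2)} or \rm(3)]
Assume \eqref{C}, take $\delta$ as in Lemma \ref{types}, and define $a=a(n)$ by $Q_n(1/a)=\delta$. Then $a\to\infty$ and $u_n=O(a^2)$. Also $s_n:=n/a\to\infty$, since $Q_n(t/n)\le Ct^2n^{-2}\sum_{j\le n}j^2/g_j\to0$ for each fixed $t$.

By Lemmas \ref{two}, \ref{test} and \ref{types}, every subsequential limit of $Q_n(\lambda/a)$ is the entropy function $\cE$ of that multiple of $Z$ for which $\cE(1)=\delta$. So $Q_n(\lambda/a)\to\cE(\lambda)$. The derivatives converge too, because $|z^2\phi''(z)|\le C\phi(z)$. Moreover $s_{n+1}/s_n\to1$ by Lemma \ref{mono}.

If $\hat\cE\equiv0$, then $\sum_j\PP(D_j>\eps a)\to0$ for all $\eps>0$, and (2) holds with a multiple of $a$. Otherwise put $e(\lambda)=\hat\cE(\lambda)/\lambda$. There are two cases.

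Suppose $e$ is not constant. By \eqref{Qhat}, $(\Theta(\lambda s_n)-\Theta(s_n))/(a\ell(n))\to e(\lambda)-e(1)$. As $\hat g$ is monotone, it follows that $\hat g(\lambda s_n)/(n\ell(n))\to\lambda^2e'(\lambda)$. This limit is positive everywhere, because $\hat g(z)$ increases and $\hat g(z)/z^3$ decreases. Since $s_{n+1}/s_n\to1$, we get $\hat g\in\RV_\alpha$ and $e'(\lambda)=c\lambda^{\alpha-2}$ for some $\alpha$. Here $\alpha>1$ because $e\ge0$, and $\alpha<2$ because $\int_1^\infty\hat\cE(\lambda)\lambda^{-3}\dd\lambda\le\cE(1)$.

Suppose $e$ is a positive constant. As $1/\ell$ is non-decreasing, \eqref{Qhat} gives, for $\lambda>1$,
\[
\frac{\Theta(\lambda s_n)-\Theta(s_n)}{\Theta(s_n)}\le\int_{s_n}^{\lambda s_n}\frac{\dd\Theta(z)}{\ell(az)}\Big/\int_0^{s_n}\frac{\dd\Theta(z)}{\ell(az)}\to0 .
\]

In both cases $\Theta\in\RV_{\alpha-1}$ with $1\le\alpha<2$. Then $\ell(z)-\ell(\infty)=\int_z^\infty v^{-1}\dd\Theta(v)$ decays at least like a power of $z$. Since $\ell\in\RV_0$, this forces $\Lambda\{0\}>0$, and \eqref{un} gives (3).
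\end{proof}

\section{Coalescents with dust}

The frequency of singletons at time $t$ in the infinite coalescent is $e^{-S_t}$ (\cite{Pit}, \cite[Section 3]{GIMa}), and the other blocks contribute $o(n)$ to $\Pi_n(t)$. So we may assume that $\Pi_n(t)/n\to e^{-S_t}$ in probability for each $t$. Let $X_n(t)$ be the number of collisions by time $t$. It has compensator $\int_0^tg_{\Pi_n(s)}\dd s$, and therefore
\begin{equation}\label{comp}
\E\Big(X_n(t)-\int_0^tg_{\Pi_n(s)}\dd s\Big)^2\le tg_n .
\end{equation}

In case (5), with probability tending to $1$, each event of the driving Poisson process up to the first one with $x=1$ causes a collision. This gives the geometric limit. In all other cases $m_n\to\infty$, and we assume this from now on.

\subsection{Scaling by the mean}

\begin{lemma}\label{mean}
If \eqref{C} holds, then $a_n\to\infty$, and $X_n/m_n$ converges in law, with all moments, to a possibly constant variable $W$.
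\end{lemma}
\begin{proof}
Since $g_n=o(n)$, Lemma \ref{mono} gives $\PP(X_{n+1}\ne X_n)\to0$. Hence $a_{n+1}/a_n\to1$ and $(b_{n+1}-b_n)/a_n\to0$.

Suppose $a_n$ has a finite limit point. As $X_n$ is integer-valued, $Z$ then has atoms $z_1\ne z_2$, and $a(z_1-z_2)$ is a non-zero integer for every finite limit point $a$. So $a_n$ converges. The numbers $b_n+a_nz_1$ approach the integers and have increments tending to $0$, so $b_n$ converges too. Then $X_n$ is tight, which contradicts $m_n\to\infty$ and $\E X_n^2\le2m_n^2$. Thus $a_n\to\infty$.

Suppose $X_n/m_n$ does not tend to $1$ in probability. By Lemma \ref{mono} it has a non-degenerate subsequential limit with finite moments. So we may normalize $Z$ to have essential infimum $0$, mean $1$ and variance $\sigma^2\in(0,\infty)$, and then $0\le\liminf b_n/a_n<\infty$. It suffices to show that $b_n/a_n$ converges.

If it does not, choose $\eps$ with $\liminf b_n/a_n<\eps<\limsup b_n/a_n$, and put $d_j=b_j/\eps-a_j$. For small $\eta\in(0,1/2)$, the sequence $d_j$ is unbounded above, and $d_j<-\eta a_j$ infinitely often. Start at a large record time of $(d_j)$, and let $n$ be the first later index with $\max_{j\le n}d_j-d_n\ge\eta a_n$. Let $l$ attain this maximum. Along the resulting sequence we have $l\to\infty$, $d_l-d_n\sim\eta a_n$ and $b_n\ge(\eps(1-\eta)-o(1))a_n$.

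Put $t=\eps\eta/(1+\eps)$, and let $N$ be the state of $\Pi_n$ after $\lfloor ta_n\rfloor$ collisions. Since $t<\eps(1-\eta)$, we have $N\to\infty$ in probability. By the Markov property and \eqref{C}, the pair $(1-a_N/a_n,(b_n-b_N)/a_n)$ is tight. Any subsequential limit $({\sf a},{\sf b})$ satisfies
\begin{equation}\label{fix}
Z-t\stackrel d=-{\sf b}+(1-{\sf a})Z',
\end{equation}
where $Z'$ is an independent copy of $Z$. Stochastic monotonicity gives ${\sf b}\ge0$, and comparing essential infima in \eqref{fix} gives ${\sf b}\le t$. From $d_N\le d_l$ we get ${\sf a}\le{\sf b}/\eps+\eta\le2\eta$.

We claim that ${\sf a}\ge{\sf b}/\eps$. For states $N\in[l,n)$ we have $d_l-d_N<\eta a_N$, which in the limit reads $(1-\eta){\sf a}\ge{\sf b}/\eps$. The state $l$ itself gives a limit pair with ${\sf a}=\eta+{\sf b}/\eps\ge\eta$. For states $N<l$, stochastic comparison with $X_l$ therefore gives ${\sf a}+{\sf b}\ge\eta$, on comparing the means of the limit laws. So ${\sf a}\ge\eta-t=t/\eps\ge{\sf b}/\eps$, and the claim is proved.

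Taking variances in \eqref{fix} now yields
\[
\sigma^2\E{\sf a}\le\E({\sf a}+{\sf b})^2\le2\eta(1+\eps)^2\E{\sf a}.
\]
For small $\eta$ this forces ${\sf a}={\sf b}=0$. But taking means gives $\E({\sf a}+{\sf b})=t>0$, a contradiction.
\end{proof}

Whenever \eqref{C} holds we write $z_k=\E W^k$.

\begin{proof}[Sufficiency of \rm(6)]
By \eqref{comp}, $X_n(t)/g_n\to\int_0^{t\wedge\zeta}e^{-\gamma S_s}\dd s$ in probability. We have $m_j\le Cg_j$. This follows from Lemma \ref{mono} if $\gamma>0$, and from $m_j\le g_j/\nu\{1\}$ otherwise. So $\limsup_n\E(X_n-X_n(t))/g_n\le C\E[e^{-\gamma S_t};t<\zeta]$, which tends to $0$ as $t\to\infty$.
\end{proof}

\begin{prop}
If \eqref{C} holds and $\liminf m_n/g_n<\infty$, then {\rm(6)} holds.
\end{prop}
\begin{proof}
The measure $\nu$ is infinite because $m_n\to\infty$, and $m_n\ge cg_n$ by \eqref{comp}. Take a sequence along which $m_n/g_n$ is bounded. By Lemma \ref{mono}, along a subsequence $g(ne^u)/g_n\to f(u)$ and $m_{\lfloor ne^u\rfloor}/g_n\to M(u)$. Here $f,M$ are positive and non-decreasing, $\log M$ is Lipschitz, $f\in C^1$ and $f'\le2f$. Set $f(-\infty)=M(-\infty)=0$. By \eqref{comp} and Lemma \ref{mean},
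\begin{equation}\label{window}
M(u)W\stackrel d=\int_0^tf(u-S_s)\dd s+M(u-S_t)W',
\end{equation}
with $W'$ a copy of $W$ independent of $S$. Taking means and letting $t\to\infty$ gives $M(u)={\rm const}+\E\int_0^\infty f(u-S_s)\dd s$. So $l:=\log M$ is continuously differentiable.

Let $\varrho_u$ be the image of the L\'evy measure of $S$ under $x\mapsto l(u)-l(u-x)$, restricted to $(0,\infty]$. Put $c(u)=f(u)/M(u)$. Take $k$th moments in \eqref{window} and differentiate at $t=0$:
\[
\int(1-e^{-ks})\varrho_u(\dd s)=c(u)\,kz_{k-1}/z_k,\qquad k\ge1 .
\]
By uniqueness in the Hausdorff moment problem, $\varrho_u=c(u)\varrho$, where $\varrho$ depends only on the law of $W$. If $l'(u)>0$, then, since $g(\infty)=\infty$,
\[
c(u)\int\phi(zs)\varrho(\dd s)\sim g(l'(u)z),\qquad z\to\infty .
\]
So all positive values of $l'$, for all $u$ and all subsequences, lie in one coset of the closed group $\{r:\lim_zg(rz)/g(z)\text{ exists}\}$.

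Suppose $g$ does not vary regularly. Then this group is discrete. Hence $l'$ is a constant $\gamma$ from a fixed countable set. The identity for $k=1$ gives $c(u)=\Phi(\gamma)$, where $\Phi(0):=\nu\{1\}$, and so $f(u)=e^{\gamma u}$. The set of limit points of $g_n/m_n$ is thus countable. It is also an interval, so it is a single positive point. Then $\gamma$ is the same for all subsequences, and $g\in\RV_\gamma$ after all.

Thus $g\in\RV_\gamma$, and $\gamma\le1$ because $g_n=o(n)$. If $\gamma=0$ and $\nu\{1\}=0$, then \eqref{comp} would give $m_n/g_n\to\infty$.
\end{proof}

\subsection{Slow coalescents and the random walk}

It remains to treat the case $m_n/g_n\to\infty$, which forces $\nu\{1\}=0$. From now on $n=\lfloor e^y\rfloor$, and
\[
H(y)=\int_0^yh(u)\dd u,\qquad m^{(2)}(y)=\int h(y-s)^2U(\dd s).
\]
Recall that $U$ is subadditive, so the walk spends on average at most $U(x)\le C(1+x)$ steps in an interval of length $x$.

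\begin{lemma}\label{walk}
The coalescent is slow if and only if $m_n/g_n\to\infty$. In that case $H/h\to\infty$, $\Phi(z)=z^{o(1)}$ as $z\to\infty$, and in a suitable coupling
\begin{equation}\label{approx}
\E|X_n-A(y)|\le Ch(y)+o\big(m^{(2)}(y)^{1/2}\big)=o(m(y)).
\end{equation}
If $\Lambda$ is a point mass in $(0,1)$, then \eqref{C} fails.
\end{lemma}
\begin{proof}
Both $m_n$ and $m(y)$ are at most $C(H(y)+h(y))$, so either hypothesis gives $H/h\to\infty$. Then $g_k=k^{o(1)}$ and $\Phi(k)=k\sum_{j>k}g_j/(j(j-1))=k^{o(1)}$.

Take $n$ independent standard exponential variables, independent of $S$. Let $N^*(t)$ count those that exceed $S_t$, and let $X_n^*$ be the number of jumps of $N^*$ of size at least two. By \cite[Section 3 and Lemma 5.1]{GIMa}, there is a coupling in which $X_n\ge X_n^*$ and
\[
\E(X_n-X_n^*)\le C\sum_{k\le n}(\Phi(k)/k)^2 .
\]
In our case this bound is $O(1)$.

Let ${\bf e}_j$ be the $j$th largest of the exponential variables, and put $A^*=\sum_{j=2}^n(g_j-g_{j-1})T({\bf e}_j)$. Here $(R_k)$ is $S$ at integer times if $\nu$ is infinite, and $S$ at its jump times if $\nu$ is finite. Thus $A^*$ is the sum of $g_{N^*}$ over these times. Since $\E|{\bf e}_j-\log(n/j)|\le C$, we have $\E|A^*-A(y)|\le Ch(y)$.

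If $\nu$ is infinite, $A^*$ is within $g_n$ of the compensator $\int_0^\infty g_{N^*(t)}\dd t$ of $X_n^*$. The martingale part has variance $\E X_n^*=O(m(y))$, which is $o(m^{(2)}(y))$ because $h\to\infty$. If $\nu$ is finite, $A^*$ is the discrete-time compensator of $X_n^*$. The martingale part has variance $\E\sum g_{N^*}(1-g_{N^*})=o(m(y))$, and $m\sim m^{(2)}$.

This gives the inequality in \eqref{approx}, and also $|m_n-m(y)|\le C(h(y)+m(y)^{1/2})$. The equivalence follows, and so does the last estimate in \eqref{approx}, as $m^{(2)}\le hm$.

For a point mass, $\sum_j(1-g_j)<\infty$, so $X_n-A(y)$ is tight. As $A(y)$ is then non-random, \eqref{C} would contradict $a_n\to\infty$.
\end{proof}

From now on the coalescent is slow and $\xi$ is non-degenerate. For large $x$ let $y(x)$ be the first $y$ with $H(y)/h(y)=x$. For $u\le y=y(x)$ we have $(\log H)'(u)\ge1/x$. Since $H$ is convex, this gives
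\begin{equation}\label{single}
h(u-2x)\le H(u-x)/x\le h(u)/e,\qquad h(y-s)\ge H(y-s)/x\ge(1-s/x)h(y).
\end{equation}

\begin{prop}\label{Urv}
If \eqref{C} holds, then $U\in\RV_\alpha$ for some $\alpha\in[0,1]$.
\end{prop}
\begin{proof}
As in Lemma \ref{mono}, $\E A(y)^k\le k!\,m(y)^k$ and $\E T(x)^k\le k!\,U(x)^k$. So $A(y)/m(y)\to W$ with all moments. Let $\omega_y$ be the image of the probability measure $h(y-s)U(\dd s)/m(y)$ under $s\mapsto m(y-s)/m(y)$. We have
\begin{equation}\label{kac}
\E A(y)^k=k\int h(y-s)\,\E A(y-s)^{k-1}\,U(\dd s)+O(h(y)m(y)^{k-1}).
\end{equation}
Hence $\omega_y$ converges weakly to the measure $\omega$ on $[0,1]$ with $\int r^{k-1}\omega(\dd r)=z_k/(kz_{k-1})$. These moments are at least $1/k$, so $1$ is in the support of $\omega$.

For $0<r<1$ define $x_r(y)$ by $m(y-x_r(y))=rm(y)$. It is continuous in $y$. It tends to $\infty$, because $m(y)-m(y-x)\le h(y)U(x)$. Let $A_r(y)$ be the part of the sum $A(y)$ with $R_k\le x_r(y)$. Expanding the $k$th power shows that, for $r$ outside a countable set,
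\[
\frac{\E A_r(y)^k}{m(y)^k}\to k!\int r_1^{k-1}r_2^{k-2}\cdots r_{k-1}1_{\{r_1\cdots r_k\ge r\}}\,\omega(\dd r_1)\cdots\omega(\dd r_k).
\]
So $A_r(y)/\E A_r(y)$ converges in law, with all moments.

Given a large $x$, let $y$ be the first point with $x_r(y)=x$. Then $x_r(y-x)\le x$, and therefore
\[
h(y-x)T(x)\le A_r(y),\qquad h(y-x)U(x)\ge\E A_r(y-x)\sim r\,\E A_r(y).
\]
It follows that $\E|T(x)/U(x)-A_r(y)/\E A_r(y)|\le2(1-r)+o(1)$. Letting $r\uparrow1$, we see that $T(x)/U(x)$ converges in law as $x\to\infty$. Thus $\E T(x)^k\sim c_kU(x)^k$ with $c_k\ge1$.

For an independent standard exponential variable ${\bf e}$, the variable $T({\bf e}/z)$ is geometric, with mean asymptotic to $1/\Psi(z)$ as $z\to0$. So the $k$th moment of $\Psi(z)U({\bf e}/z)$ tends to $k!/c_k\le k!$, and this variable converges in law. As $U$ is monotone, $\Psi(z)U(t/z)$ converges for a dense set of $t$. The limit is positive by subadditivity. Hence $U$ varies regularly, and its index is at most $1$, again by subadditivity.
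\end{proof}

We recall some classical facts \cite[Sections 8.1, 8.3, 8.6 and 8.8]{BGT}. For $\alpha<1$, the relations $U\in\RV_\alpha$ and $\bar F\in\RV_{-\alpha}$ are equivalent, and then $U\sim c/\bar F$.
\begin{itemize}
\item If $\alpha=0$, then $T(x)/U(x)$ converges to the standard exponential law.
\item If $0<\alpha<1$, then $R_{\lfloor t/\bar F(x)\rfloor}/x$ converges as a process to $\sigma_t$, and $R_{T(x)}/x$ converges to a law with positive density on $(1,\infty)$.
\item If $U\in\RV_1$, then $L\in\RV_0$, $U(x)\sim x/L(x)\sim1/\Psi(1/x)$, $\Psi'(1/x)\sim L(x)$ and $U(x)\bar F(x)\to0$.
\end{itemize}

\subsection{Renewal index below one}

\begin{proof}[The case $U\in\RV_0$: condition \rm(10)]
Suppose $h(y-s)U(s)\sim m(y)$ for some $s=s(y)$. Then $s\to\infty$, because the coalescent is slow. We have $A(y)\ge h(y-s)T(s)$, and the two sides have equivalent means. So $A(y)/m(y)$ is asymptotically exponential, and \eqref{approx} applies.

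Conversely, assume \eqref{C}. Along $y=y(x)$, \eqref{single} gives $m(y)\sim h(y)U(x)\sim\sup_sh(y-s)U(s)$. So $W$ is exponential, and $z_2=2$. Now write $A(y)=\int T(s)h'(y-s)\dd s$. Let $\tau,\tau'$ be independent with density $U(s)h'(y-s)/m(y)$. Since $\E T(s)T(s')\le U(s)(U(s)+U(s'))$ for $s\le s'$,
\[
\E A(y)^2/m(y)^2\le1+\E\big[U(\tau\wedge\tau')/U(\tau\vee\tau')\big].
\]
Hence $U(\tau)/U(\tau')\to1$ in probability. Let $s$ be a quantile of $\tau$ whose level tends to $0$ slowly enough. Then $h(y-s)U(s)/m(y)=\E[U(s)/U(\tau);\tau\ge s]\to1$.
\end{proof}

\begin{proof}[The case $U\in\RV_\alpha$, $0<\alpha<1$: condition \rm(9)]
Let $\varphi$ be $h$ or $m$, and suppose that $\varphi(y-tx(y))/\varphi(y)\to e^{-t}$ for all real $t$. This is de Haan's class $\Gamma$. Then $\varphi^{-1}(w)-\varphi^{-1}(w/e)\sim x(\varphi^{-1}(w))$ varies slowly in $w$. Potter's bound gives $\varphi^{-1}(w)-\varphi^{-1}(rw)\le Cr^{-1/2}x(\varphi^{-1}(w))$ for all $r\in(0,1)$ and large $w$. Equivalently,
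\begin{equation}\label{gam}
\varphi(y-tx(y))\le Ct^{-2}\varphi(y),\qquad t>0,\ y\text{ large}.
\end{equation}

Assume (9). Then $x=x(y)\to\infty$; in the second alternative this follows from $m(y)\le Ch(y)U(x)$, a consequence of \eqref{gam}. Write
\[
\frac{\bar F(x)A(y)}{h(y)}=\int_0^\infty\frac{h(y-R_{\lfloor t/\bar F(x)\rfloor})}{h(y)}\dd t .
\]
For $Q>1$, the part of the integral where the walk is below $Qx$ converges to the corresponding part of $\int f(\sigma_t)\dd t$. The rest is zero in the first alternative, and has mean $O(1/Q)$ in the second. With \eqref{approx} this proves sufficiency.

Conversely, assume \eqref{C}, and keep the notation of Proposition \ref{Urv}. Given $R=R_{T(x_r(y))}$, the variable $A(y)-A_r(y)$ is a copy of $A(y-R)$. Its $k$th moment is given by \eqref{kac} with the integral restricted to $s>x_r(y)$. So, if $\omega\{r\}=0$, all moments of $m(y-R)/m(y)$ converge, and hence so does its law. For $r'<r$, the probability that this variable is at least $r'$ equals $\PP(R\le x_{r'}(y))$. Since $R/x_r(y)$ has a limit with positive density on $(1,\infty)$, the ratio $x_{r'}(y)/x_r(y)$ converges in $[1,\infty]$ for all but countably many $r'<r$.

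We evaluate this limit along $y=y(x)$. By \eqref{single}, along a subsequence $h(y-xs)/h(y)\to f_*(s)$ a.e., where $f_*\not\equiv0$ is non-increasing and decays at least exponentially. Then
\[
m(y-xs)/m(y)\to c\int_0^\infty f_*(s+v)v^{\alpha-1}\dd v .
\]
This function of $s$ is continuous, starts at $1$, tends to $0$, and decreases strictly while it is positive. Let $\chi$ be its inverse on $(0,1)$. By monotonicity, $x_{r'}(y)/x_r(y)\to\chi(r')/\chi(r)$ for all $r,r'$, as $y\to\infty$ without restriction.

Put $l(w)=m^{-1}(w)-m^{-1}(w/2)$. We have shown that
\[
\big(m^{-1}(w)-m^{-1}(rw)\big)/l(w)\to\chi(r)/\chi(1/2).
\]
Hence $l(rw)/l(w)$ has a positive limit, so $l\in\RV_\varkappa$ for some $\varkappa$. Here $\varkappa\ge0$ because $l\to\infty$. Moreover, $\chi(rr')=\chi(r)+r^\varkappa\chi(r')$.

If $\varkappa>0$, then $m^{-1}(w)=\sum_{i\ge0}l(2^{-i}w)$ is in $\RV_\varkappa$. Since $m$ is the convolution of $h$ and $U$, Karamata's Tauberian theorem gives $h\in\RV_{1/\varkappa-\alpha}$.

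If $\varkappa=0$, then $\chi(r)=-c\log r$. So $m$ is in the class $\Gamma$, with $x(y)=c\,l(m(y))$, and $x(y-tx(y))\sim x(y)$. The renewal identity $\int_{[0,u]}\bar F(u-s)U(\dd s)=1$ and \eqref{gam} give
\[
H(y)=\int_0^\infty m(y-s)\bar F(s)\dd s\sim c\,m(y)x(y)\bar F(x(y)).
\]
Thus $H(y-tx(y))/H(y)\to e^{-t}$. As $H$ is convex, we may differentiate this relation in $t$, which gives the same relation for $h$.
\end{proof}

\subsection{Renewal index one}

Assume $U\in\RV_1$; this holds under (7) and under (8). With $z=\Psi^{-1}(\theta)$ we have $\rho(\theta)=(\Psi(z)-z\Psi'(z))/\Psi'(z)$, and $\rho$ increases. As $z\to0$, the numerator is asymptotic to $z^2{\rm Var}\,\xi/2$ if $\E\xi^2<\infty$. Otherwise it equals $\E\phi(z\xi)+O(\Psi(z)^2)$, which is asymptotic to $\E\phi(z\xi)$. Consequently, as $\theta\to0$,
\begin{equation}\label{rho}
\rho(\theta)\asymp zU(1/z)\,\E\min(1,z^2\xi^2),\qquad\rho(2\theta)\le C\rho(\theta).
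\end{equation}
By Karamata's theorem, $\rho$ varies regularly at $0$ with index $\alpha>0$ if and only if $\xi$ is in the domain of attraction of an $\alpha$-stable law. In that case $1\le\alpha\le2$, since $U\in\RV_1$.

\begin{lemma}\label{stable}
Let $y\to\infty$ along a sequence, and let $a$ satisfy $h(y)/a\to0$. In each of the following cases $X_n/a$, suitably centered, converges in law in $[-\infty,\infty)$ to a variable with entropy function $\cE$.
\begin{itemize}
\item[\rm(a)] $J_y(\lambda/a)\to\cE(\lambda)$ for all $\lambda>0$, and $\E\xi<\infty$.
\item[\rm(b)] $J_y(\lambda/a)\to\cE(\lambda)$ for all $\lambda>0$, and there is $x\to\infty$ such that $x\rho(h(y)/a)=O(1)$ and $h(u-x)\le h(u)/2$ for all $u\le y$.
\item[\rm(c)] $J^*_y(\lambda/a)\to\cE(\lambda)$ for all $\lambda>0$, $\E\xi=\infty$ and $\bar F\in\RV_{-1}$.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of {\rm(a)} and \rm(b)]
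We first check that $m^{(2)}(y)=O(a^2)$, so that \eqref{approx} lets us replace $X_n$ by $A(y)$. In case (a), use $m^{(2)}(y)\le C(h(y)^2+\int_0^yh^2)$ and $\rho(\theta)\ge c\theta^2$. In case (b), put $\theta=h(y)/a$ and $z=\Psi^{-1}(\theta)$. Then $\rho(\theta)\ge czU(1/z)\theta^2$ by \eqref{rho}, and
\[
m^{(2)}(y)/a^2\le C\theta^2U(x)\le C\theta^2(1+xz)U(1/z)\le C\theta+Cx\rho(\theta).
\]

Fix $\lambda$, and put
\[
\beta(u)=\Psi^{-1}(\lambda h(u)/a),\quad B_\lambda(u)=\int_0^u\beta,\quad e(u)=\lambda h(u)/a+\log\E e^{B_\lambda(u-\xi)-B_\lambda(u)} .
\]
As $\beta$ is non-decreasing, $e\ge0$. Consider the martingale
\[
M_k(\lambda)=\exp\Big(\sum_{i<k}\big(\lambda h(y-R_i)/a-e(y-R_i)\big)+B_\lambda(y-R_k)-B_\lambda(y)\Big).
\]
Applying $\cD$ to $\lambda\mapsto B_\lambda(y)$ gives $J_y(\lambda/a)$, so $B_{2\lambda}(y)-2B_\lambda(y)$ is bounded. Also $B_{2\lambda}\ge2B_\lambda$, by convexity of $\Psi^{-1}$. By Lemma \ref{test} it therefore suffices to show that $\E\sum_ie(y-R_i)\to0$.

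We have $e(u)\le C\E[e^{B_\lambda(u-\xi)-B_\lambda(u)}-e^{-\xi\beta(u)}]$. For $\xi=t$, the bracket is at most $e^{-t\beta(u-t)}-e^{-t\beta(u)}$. This is the increment of a monotone function over an interval of length $t$. So its expected sum along the walk is at most $U(t)\min(1,tz)$, where now $z=\beta(y)\to0$. In case (a), $\E[U(\xi)\min(1,\xi z)]\to0$ by dominated convergence, and we are done.

In case (b) fix a small $\eta$ and a large $Q$, and split the sum into three parts.

The values $\xi\le\eta x$ contribute at most a constant times
\[
\E[U(\xi)\xi z;\xi\le1/z]+U(\eta x)\bar F(1/z)1_{\{\eta xz>1\}} .
\]
The first term is at most $Cz(1+\int_1^{1/z}U\bar F)$, which tends to $0$. By subadditivity and \eqref{rho}, the second is at most $2\eta xzU(1/z)\bar F(1/z)\le C\eta x\rho(\lambda h(y)/a)\le C\eta$.

At points $u$ with $x\beta(u)\le1/Q$ we use $e(u)\le\lambda h(u)/a\le\Psi(1/(Qx))$. Since $h$ at least halves over each distance $x$, these points contribute at most $2U(x)\Psi(1/(Qx))$, which tends to $2/Q$.

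For the other $u$ and $\xi>\eta x$, the bracket is at most $e^{-\eta x\beta(u-x)}$. The function $\beta$ at least doubles over each distance $x$. So this part contributes at most $C_{Q,\eta}U(x)\bar F(\eta x)$, which tends to $0$.

Letting $\eta\to0$ and $Q\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of \rm(c)]
Put $f(s)=h(y-s)/a$, $\beta=f/L$ and $\Delta(s)=\int_s^{s+\xi}\beta$. All three are non-increasing in $s$. Let $d_k=2^k\beta(2^k)$ and $\eps_k=U(2^k)\bar F(2^k)$. The function $U\bar F$ varies slowly and tends to $0$.

If $2^{k-2}\le s\le2^{k-1}$ and $\xi>2^{k-1}/\max(1,d_k)$, then $\Delta(s)\ge\min(1,d_k)/2$. So the boundedness of $J^*_y(1/a)$ and Potter's bound give $\sum_k\eps_k\min(d_k^2,d_k^{19/20})\le C$. In particular, $d_k\le C\eps_k^{-20/19}$. Since $d_k\to0$ for each fixed $k$, it follows that
\begin{equation}\label{small}
\sum_k\eps_k^{9/4}d_k^2\le C\sum_k\eps_k^{1/8}\cdot\eps_k\min(d_k^2,d_k^{19/20})\to0 .
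\end{equation}
It also follows that $\beta(s)\le Cs^{-3/4}$ and $f(s)+\E\Delta(s)\le C(1+s)^{-2/3}$. By dominated convergence,
\begin{equation}\label{sq}
\E\Delta(0)\to0,\qquad\int\big(f(s)^2+(\E\Delta(s))^2\big)U(\dd s)\to0 .
\end{equation}
Thus $m^{(2)}(y)=o(a^2)$, and we may replace $X_n/a$ by $\sum_if(R_i)$.

{\it A variance bound.} Let $\mathcal F_j$ be the $\sigma$-field of the walk up to time $T(2^j)$, with $\mathcal F_{-1}$ trivial. Put $P_j=\E[\,\cdot\,|\mathcal F_j]-\E[\,\cdot\,|\mathcal F_{j-1}]$. By Karamata's theorem, $\E U(\xi\wedge2^k)^2\le C\eps_kU(2^k)$.

Let $v\le2^k$ and $j\le k$. The martingale $i\wedge T(v)+U(v-R_i)$ shows that ${\rm Var}\,T(v)\le C\eps_kU(2^k)^2$. Further,
\[
|\E[T(v)|\mathcal F_j]-U(v)|\le T(2^j)+U(R_{T(2^j)}\wedge2^k).
\]
By subadditivity and Wald's identity, the right side has second moment at most $CU(2^j)U(2^k)$. Taking the geometric mean of the two bounds,
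\begin{equation}\label{proj}
\|P_jT(v)\|_2\le CU(2^k)\eta_{jk},\qquad\eta_{jk}:=\eps_k^{1/4}2^{-(k-j)/8}.
\end{equation}
We shall combine this with the following consequence of Young's inequality. If $Y_k$ is $\mathcal F_k$-measurable and $\|P_jY_k\|_2\le c_k2^{-(k-j)/16}$ for $j\le k$, then ${\rm Var}\sum_kY_k\le C\sum_kc_k^2$.

{\it The drift is asymptotically non-random.} Put $r(s)=\E\min(1,\Delta(s))$ and $\tau(s)=\E(\Delta(s)-1)_+$, so that $f-r=(f-\E\Delta)+\tau$. We show that $\sum_i(f-r)(R_i)$ equals a constant plus $o_P(1)$.

Since $\E\Delta(s)=\int_0^\infty\beta(s+x)\bar F(x)\dd x$, Fubini's theorem gives
\[
\sum_i(f-\E\Delta)(R_i)=\int_1^\infty\Big(\int_0^v\bar F(x)\big(T(v)-T(v-x)-T(x)\big)\dd x\Big)(-\dd\beta(v))+o_P(1).
\]
For $v\le2^k$ we have
\[
\|P_j(T(v)-T(v-x)-T(x))\|_2\le C\min\big(U(x),U(2^k)\eta_{jk}\big)\le C\big(U(x)U(2^k)\eta_{jk}\big)^{1/2}.
\]
Integrating against $\bar F(x)\dd x$ gives at most $C2^k\eps_k\eta_{jk}^{1/2}$. So the part with $v\in(2^{k-1},2^k]$ admits $c_k=C\eps_k^{9/8}d_{k-1}$, and the variance tends to $0$ by \eqref{small}.

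Next, $\sum_i\tau(R_i)=\int_1^\infty T(v)(-\dd\tau(v))+o_P(1)$, and $\tau(s)\le\int_{1/\beta(s)}^\infty\beta(s+x)\bar F(x)\dd x$. Split the last integral at $x=s=2^k$. By Potter's bound,
\[
U(2^k)\tau(2^k)\le C\eps_kd_k^{21/20}+C\sum_{i\ge k}2^{-(i-k)/2}\eps_id_i\le C\sum_{i\ge k}2^{-(i-k)/2}\eps_i^{7/8}d_i .
\]
By \eqref{proj}, the part with $v\in(2^{k-1},2^k]$ admits $c_k=C\sum_{i\ge k-1}2^{-(i-k)/4}\eps_i^{9/8}d_i$. The variance again tends to $0$ by \eqref{small}.

{\it The martingale.} Let $\Delta_i=\int_{R_i}^{R_{i+1}}\beta$. The sum of the $\Delta_i$ is non-random. So it remains to treat $V=\sum_i(r(R_i)-\Delta_i)$. Take
\[
M_k(\lambda)=\prod_{i<k}\frac{e^{-\lambda\Delta_i}}{\E[e^{-\lambda\Delta_i}|R_i]} .
\]
By \eqref{sq}, $\log M_\infty(\lambda)=\lambda V-\sum_iq_\lambda(R_i)+o_P(1)$, where
\[
q_\lambda(s)=\E\big[\lambda\min(1,\Delta(s))-1+e^{-\lambda\Delta(s)}\big].
\]
The function $t\mapsto\lambda\min(1,t)-1+e^{-\lambda t}$ is a difference of two non-decreasing functions lying between $0$ and $C\phi(t)$. So $q_\lambda$ is a difference of two non-increasing functions $q\ge0$, each with $q(0)\to0$ and $\int q/L\le C$. For such $q$,
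\[
\sum_iq(R_i)=\int T(v)(-\dd q(v))=\int_0^\infty\frac{q(s)}{L(s)}\dd s+o_P(1),
\]
because $\E|T(v)-\int_0^v\dd s/L(s)|=o(U(v))$.

Hence condition (a) of Lemma \ref{test} holds with $K(\lambda)=\int q_\lambda/L$, and $\cD K(\lambda)=J_y^*(\lambda/a)$. The ratio $M_k(\lambda)^2/M_k(2\lambda)$ is predictable and non-decreasing, with terminal value $\exp(K(2\lambda)-2K(\lambda)+o_P(1))$. So condition (b) holds too.
\end{proof}

Suppose $\E\xi<\infty$ and $\rho$ varies regularly at $0$ with index $\alpha\ge1$. By \eqref{rho}, the integral condition in (7) says that $J_y(1/h(y))\to\infty$. By Potter's bound this is equivalent to $h(y)/a(y)\to0$, where $J_y(1/a(y))$ is any fixed positive constant. In that case $J_y(\lambda/a(y))/J_y(1/a(y))\to\lambda^\alpha$. So parts (a) and (c) of Lemma \ref{stable} prove the sufficiency of (7) and (8). The next proposition completes the proof of Theorem \ref{main}.

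\begin{prop}
If \eqref{C} holds and $U\in\RV_1$, then {\rm(7)} or {\rm(8)} holds.
\end{prop}
\begin{proof}
{\it Step 1: $\rho$ varies regularly.} Take $\delta$ as in Lemma \ref{types}, and let $y_0$ be large. For $y\ge y_0$ define $a(y)$ by $J_y(1/a(y))=\delta$. This function is continuous and increases to $\infty$. At $y=y(x)$, \eqref{single} gives $\delta\ge\frac x2\rho(h(y)/(2a(y)))$. So $\liminf h(y)/a(y)=0$.

For small $\theta$ let $y$ be the first point after $y_0$ with $h(y)/a(y)=\theta$, and put $x=1/\rho(\theta/2)$. For $y_0\le u\le y$ we have $1>\delta\ge x\rho(h(u-x)/a(u))$. Hence $h(u-x)\le\theta a(u)/2\le h(u)/2$. For $u<y_0$ we have $h(u-x)=0$.

Fix $b\in(0,1)$ and define $y'<y$ by $a(y')=b\,a(y)$. Lemma \ref{stable}(b) applies along subsequences both at $(y,a(y))$ and at $(y',a(y'))$. By Lemma \ref{types}, as $\theta\to0$, both $J_y(\lambda/a(y))$ and $J_{y'}(\lambda/a(y'))$ converge to the entropy function $\cE$ of that multiple of $Z$ for which $\cE(1)=\delta$. Thus
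\[
\int_{y'}^y\rho(\lambda h(u)/a(y))\dd u\to\cE(\lambda)-\cE(b\lambda).
\]
On $[y',y]$ we have $b\theta\le h(u)/a(y)\le\theta$. Therefore
\[
\frac{\cE(\lambda)-\cE(b\lambda)}{\cE(1/b)-\cE(1)}\le\liminf_{\theta\to0}\frac{\rho(\lambda\theta)}{\rho(\theta)}\le\limsup_{\theta\to0}\frac{\rho(\lambda\theta)}{\rho(\theta)}\le\frac{\cE(\lambda/b)-\cE(\lambda)}{\cE(1)-\cE(b)} .
\]
As $b\uparrow1$, both bounds tend to $\lambda\cE'(\lambda)/\cE'(1)$. So $\rho$ varies regularly with some index $\alpha$. Since $\cE(0+)=0$, we get $\alpha>0$ and $\cE(\lambda)=\delta\lambda^\alpha$. Thus $\xi$ is in the domain of attraction of an $\alpha$-stable law, $1\le\alpha\le2$, and $Z$ has the type of $\cS_\alpha$.

If $\E\xi=\infty$, then $\alpha=1$. In that case we replace $J_y$ by $J^*_y$ from now on, also in the definition of $a(y)$.

{\it Step 2: $h(y)/a(y)\to0$.} Suppose $h(y)\ge c\,a(y)$ along a sequence, and take any $a'$ with $h(y)=o(a')$. Every subsequential limit of $J_y(\lambda/a')$ is bounded by $\delta$, so it is not a positive multiple of $\lambda^\alpha$. By Lemmas \ref{stable} and \ref{types}, $X_n/a'$ is then asymptotically constant after centering, that is, $a_n=o(a')$. As $a'$ was arbitrary, $a_n=O(g_n)$ along the sequence. Since $a_n\to\infty$, the measure $\nu$ is infinite.

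Fix a large $t$. By \eqref{comp}, on $\{S_t\le1\}$ we have $\Pi_n(t)\ge n/3$ and $X_n(t)\ge tg_n/10$, outside an event of vanishing probability. By Lemma \ref{mono}, $\PP(X_{\lfloor n/3\rfloor}\ge b_n-Cg_n)\ge1/2$. The Markov property at time $t$ and monotonicity now give
\[
\PP(Z\ge ct)\ge\tfrac12\PP(S_t\le1)\ge\tfrac12\big(e^{-t\Phi(t^2)}-e^{-t^2}\big)=\exp(-t^{1+o(1)}),
\]
where we used $\Phi(z)=z^{o(1)}$. This is impossible, because $\PP(\cS_\alpha\ge t)\le e^{-ct^2}$ for large $t$.

So $h(y)/a(y)\to0$. If $\E\xi<\infty$, this gives (7). If $\E\xi=\infty$, Lemmas \ref{stable}(c) and \ref{types} show that every subsequential limit of $J_y^*(\lambda/a(y))$ equals $\delta\lambda$. Then (8) holds with the function $\delta a(y)$.
\end{proof}

\end{document}
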